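\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pa}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\cb}{\bar c}
\newcommand{\zb}{\bar z}
\newcommand{\gh}{\hat g}
\newcommand{\ab}{\alpha\beta}
\newcommand{\red}{^{\rm red}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\cS}{\mathcal S}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf On the definiteness of the conformal anomaly\\[2mm]
without a background metric}\\[1cm]
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{1.2cm}

\centerline{\bf Abstract}
\medskip\noindent
Outside the conformal gauge the energy momentum tensor of the bosonic string is ambiguous, and the ambiguity affects the anomaly. It has so far been removed by coupling to a background metric. We show that BRST invariance can take the place of the background. We admit all local gauge conditions of Landau type for which propagators exist, covariant or not, linear or not, and with any number of derivatives. Every BRST invariant completion of the matter tensor, with no more multiplier fields than metric fluctuations in each term, gives the coefficient $D-26$ to all orders of perturbation theory. For the usual bilinear tensors we find all the remaining freedom and prove that every correlation function at distinct points equals that of the conformal gauge.
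\end{titlepage}

In the conformal gauge the anomaly of the bosonic string is proportional to $D-26$ \cite{Pol}. The same factor has been reported in several nonconformal gauges \cite{Dus,BB,RK,KR}, where it can be read off from the two-point function of the energy momentum tensor (e-m tensor). Abe and Nakanishi \cite{AN1} observed, however, that in the harmonic gauge this tensor contains a free parameter on which the anomaly depends. M\"odritsch \cite{Mod} fixed the parameter by varying a background metric before taking the flat limit, and recovered $D-26$ in the harmonic and the de~Donder gauge. Takahashi \cite{Tak} obtained it in the harmonic gauge from the two-point function of the multiplier field, and stressed the role of BRST symmetry.

A general argument for gauge independence had been given by Kraemmer and Rebhan \cite{KR}. It rests on the linearized BRST invariance of the one-loop theory in a background, and its validity was disputed \cite{AN2,AN3,KR2,AN4}. The most general direct proof known to us is that of \cite{AN2}. It treats the two-point function of the tensor defined by a background, for first order conditions whose flat limit is the linearized de~Donder gauge. Two questions remained. Is it an accident that gauges with different Feynman rules give the same number \cite{AN2}? And can one do without the derivative with respect to the background, to which \cite{AN4} objects?

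This note answers both questions. We work in an arbitrary gauge of Landau type and characterize the e-m tensor by conditions in flat space. Their linear part reduces all correlation functions to the conformal gauge and excludes the term of \cite{AN1}. Their nonlinear part then forces the value $D-26$. Three of our tools are known: the counting argument of \cite{KR}, the quartet mechanism \cite{KO}, and the homotopy used in \cite{BTV} for the BRST cohomology of two-dimensional gravity.

We take $D\geq1$ fields $X^M$ on the Euclidean plane, with $g_{\ab}=\delta_{\ab}+h_{\ab}$ and
\begin{equation}
S_X=\frac12\int d^2x\,\sqrt g\,g^{\ab}\,\pa_\alpha X\cdot\pa_\beta X .
\end{equation}
The diffeomorphism and Weyl ghosts are collected in $C=(c^\alpha,\tau)$. There are three antighosts $\cb_a$ and three multipliers $B_a$. The BRST operator is
\begin{equation}\label{brst}
\begin{gathered}
sh=PC+Q(C)h,\qquad sX=c^\lambda\pa_\lambda X,\qquad sC=c^\lambda\pa_\lambda C,\\
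s\cb_a=B_a,\qquad sB_a=0,
\end{gathered}
\end{equation}
where $(PC)_{\ab}=\pa_\alpha c_\beta+\pa_\beta c_\alpha+\tau\delta_{\ab}$ and $Q(C)h=\mathcal L_ch+\tau h$, with $\mathcal L_c$ the Lie derivative. The weight is $e^{-S}$, a factor $i$ being absorbed in $B$, and
\begin{equation}\label{S}
S=S_X+s\int d^2x\,\cb_aF^a(h),\qquad F^a(h)=(Lh)^a+O(h^2).
\end{equation}
The $F^a$ are power series in $h$ and finitely many of its derivatives, with constant complex coefficients. Thus $L$ is a $3\times3$ matrix over the polynomial ring $A=\mathbb C[\pa_1,\pa_2]$. Our only assumption on the gauge is
\begin{equation}\label{det}
\det L\neq0\quad\text{in }A,
\end{equation}
without which there are no propagators. The conformal gauge has $L=1$. The harmonic and de~Donder gauges have $Lh=(\pa^\beta h_{\ab},\,h^\gamma{}_\gamma)$. Axial gauges such as $h_{11}=h_{12}=R(g)=0$, for which $L$ is not elliptic, are included, and so are their light-cone analogues.

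Let a superscript $T$ denote the formal transpose, and put $b^{\ab}=(L^T\cb)^{\ab}$. The bilinear part of the action is
\begin{equation}\label{S0}
S_0=\int d^2x\,\Big[\tfrac12\pa_\alpha X\cdot\pa^\alpha X+B\,Lh-b^{\ab}(PC)_{\ab}\Big],
\end{equation}
and the free field equations are
\begin{equation}\label{free}
\Box X=0,\quad Lh=0,\quad L^TB=0,\quad LPC=0,\quad P^TL^T\cb=0 .
\end{equation}
We write $z=x^1+ix^2$, $\pa=\pa_z$, $\pb=\pa_{\zb}$, and abbreviate $c=c^z$, $\tilde c=c^{\zb}$, $b=b_{zz}$, $\tilde b=b_{\zb\zb}$. Then $\det P$ is a nonzero multiple of $\Box$, and
\begin{equation}\label{cke}
\begin{aligned}
PC=0\ &\Longleftrightarrow\ \pb c=\pa\tilde c=0,\quad \tau=-\pa c-\pb\tilde c,\\
P^TL^T\cb=0\ &\Longleftrightarrow\ \pb b=\pa\tilde b=0,\quad b_{z\zb}=0 .
\end{aligned}
\end{equation}

Let $E_0\propto\log|x|$ solve $(\det P)E_0=\delta$. Then $H={\rm adj}(P)E_0$ is the Green function of $P$ which vanishes at infinity, and $PH=HP=\delta$. The propagator of $X$ is $-\delta^{MN}(2\pi)^{-1}\log|x|$. The other two are
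\begin{equation}\label{prop}
\begin{gathered}
\vev{C(x)\,\cb(0)}_0=-G(x),\qquad \vev{h(x)B(0)}_0=PG(x),\\
LPG=\delta,\qquad GL=H .
\end{gathered}
\end{equation}
The relation between them expresses the BRST invariance of the free vacuum. The last condition says that $\vev{C\,b^{\ab}}_0$ decays at infinity.

Such a $G$ always exists. A nonzero differential operator with constant coefficients maps the tempered distributions onto themselves \cite{Hor}. We may therefore solve $(\det L)E=E_0$ and take $G={\rm adj}(P)\,{\rm adj}(L)E$. Any $G$ obeying (\ref{prop}) will do, whatever infrared scale or prescription for spurious poles it involves.

All propagators are convolved with $\epsilon^{-2}\rho(x/\epsilon)$, where $\rho$ is smooth, even, of unit integral and supported in the unit disk. Composite operators are normal ordered and placed at distinct points. The limit $\epsilon\to0$ is taken at the end.

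By a local operator we mean a polynomial with constant coefficients in the fields and their derivatives, in which $X$ occurs only differentiated. Power series in $h$ and finitely many of its derivatives are allowed. To each monomial we assign
\begin{equation}
N=(\text{number of factors }h)-(\text{number of factors }B),
\end{equation}
and $O_0$ denotes the part of $O$ with $N=0$. A local operator $O$ of ghost number zero is called {\em admissible} if
\begin{itemize}
\item[(i)] $sO$ is a combination, with local coefficients, of the classical field equations of $S$ and their derivatives;
\item[(ii)] all its monomials have $N\geq0$.
\end{itemize}
An {\em e-m tensor} is a set of admissible operators $T_{\ab}$ such that
\begin{itemize}
\item[(iii)] $T_{\ab}=t_{\ab}:=\pa_\alpha X\cdot\pa_\beta X-\frac12\delta_{\ab}\,\pa_\gamma X\cdot\pa^\gamma X$ whenever $\Box X=0$ and all other fields vanish.
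\end{itemize}
We do not ask for conservation, symmetry or covariance.

The tensors defined by a background are of this kind. Let $g=\gh+h$, and let $F^a(h,\gh)$ be any local extension of the gauge conditions which vanishes at $h=0$. Put
\begin{equation}\label{Tdef}
T^{\ab}=-2\,\frac{\delta S}{\delta\gh_{\ab}}\qquad\text{at fixed $h$ and $\gh=\delta$}.
\end{equation}
This derivative is the sum of $\delta/\delta g$ at fixed $\gh$ and $\delta/\delta\gh$ at fixed $g$. The first produces a field equation, which obeys (i) because $s$ is a symmetry. The second produces an $s$-exact term, because $s$ and $S_X$ involve only $g$. For every $\gh$ the action has $N\geq0$ and its $N=0$ part is bilinear. Hence (ii) holds and $T_0$ is bilinear. Condition (iii) is evident. In particular, e-m tensors exist in every gauge.

We begin the calculation by removing the interactions, as in \cite{KR}. Every term of $S-S_0$ has $N\geq1$. Since $h$ contracts only with $B$, a product of fields has a complete contraction only if its total $N$ is zero. By (ii), admissible operators therefore satisfy
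\begin{equation}\label{tofree}
\vev{O_1(x_1)\cdots O_n(x_n)}=\vev{O_{1,0}(x_1)\cdots O_{n,0}(x_n)}_0
\end{equation}
to all orders.

Next we extract the linear part of (i). Let $s_0h=PC$ and $s_0\cb=B$, and let $s_0$ annihilate the other fields. This operator lowers $N$ by one, while $s-s_0$ preserves $N$. We claim that $s_0O_0$ vanishes on all solutions of (\ref{free}).

Here and below, solutions are formal power series in $x$ with coefficients in a Grassmann algebra. The pairing $(u,f)\mapsto(uf)(0)$ identifies triples $f$ of formal power series with the linear functionals on the row vectors $u\in A^3$. A matrix $M$ over $A$, acting on $f$, is dual to the map $u\mapsto uM$. If $\det M\neq0$ this map is injective, so $Mf=j$ is solvable for every $j$. Moreover, the solutions of $Mf=0$ are exactly the linear functionals on $A^3/A^3M$. By (\ref{det}) this applies to all the matrices in (\ref{free}), and the same argument applies to $\Box$.

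Now rescale $h\to\lambda h$ and $B\to\lambda^{-1}B$. The action becomes $S_0+O(\lambda)$. By the solvability just noted, every free solution extends order by order in $\lambda$ to a solution of the full equations. On that solution (i) gives $0=\lambda\,sO=s_0O_0+O(\lambda)$, which proves the claim.

This condition can be solved in all gauges at once. Modulo (\ref{free}), the expressions linear in $h$, $C$, $\cb$ and $B$ form the vector spaces
\begin{equation}
\begin{aligned}
V_h&=A^3/A^3L, & V_C&=A^3/A^3LP,\\
V_{\cb}&=A^3/A^3P^TL^T,\qquad & V_B&=A^3/A^3L^T .
\end{aligned}
\end{equation}
Bases of these spaces, together with $\pa^{n+1}X$ and $\pb^{n+1}X$ for $n\geq0$, freely generate the algebra of polynomials modulo (\ref{free}). They take arbitrary values on the free solutions, so $s_0O_0=0$ in this algebra.

The map $s_0:V_h\to V_C$ is $u\mapsto uP$. It is injective, because $uP=vLP$ implies $u=vL$. Its cokernel is $A^3/A^3P$, which by (\ref{cke}) has the basis $\pa^nc$, $\pb^n\tilde c$. The map $s_0:V_{\cb}\to V_B$ is $u\mapsto u$ and is onto. Its kernel is $A^3L^T/A^3P^TL^T$. By (\ref{det}) this is isomorphic to $A^3/A^3P^T$, so it has the basis $\pa^nb$, $\pb^n\tilde b$. We can therefore choose as generators the $s_0$-invariant variables
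\begin{equation}\label{w}
\pa^{n+1}X,\quad \pa^nb,\quad \pa^nc,\quad \pb^{n+1}X,\quad \pb^n\tilde b,\quad \pb^n\tilde c\qquad(n\geq0),
\end{equation}
together with pairs $u_i$, $v_i=s_0u_i$. The $v_i$ span $PC$, $B$ and their derivatives.

The anticommutator of $s_0$ with $\sum_iu_i\,\pa/\pa v_i$ counts the factors $u_i$ and $v_i$. Each part of $O_0$ with a positive number of such factors is therefore $s_0$-exact, and
\begin{equation}\label{dec}
O_0=O\red+s_0Y\qquad\text{modulo (\ref{free})},
\end{equation}
where $O\red$ depends only on the variables (\ref{w}). The operator $Y$ has $N=1$ and ghost number $-1$. If $O_0$ is bilinear, so are $O\red$ and $Y$. Every term of $s_0Y$ contains some $v_i$, so that
\begin{equation}\label{restr}
O_0=O\red\quad\text{on free solutions with }h=B=PC=0 .
\end{equation}

Only $O\red$ contributes to (\ref{tofree}). Indeed, (\ref{prop}) gives $LPG=PGL=GLP=\delta$. The contraction of a free field equation with any field is thus supported within a distance $\epsilon$. Terms containing a free field equation drop out once $\epsilon<|x_i-x_j|$ for all $i\neq j$.

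Furthermore, $\vev{s_0(\phi\,\phi')}_0=0$ for any two fields. The only nontrivial case is $\vev{PC\,\cb}_0+\vev{hB}_0=0$. By Wick's theorem, the $s_0$-variation of any product of normal ordered operators has zero expectation value at each $\epsilon$. An insertion of $s_0Y$ can thus be traded for the $s_0$-variation of the other factors, which consists of free field equations. So we may replace the $O_{i,0}$ by the $O_i\red$ one at a time. The remaining ghost contractions involve $G$ only through $GL=H$. The limit $\epsilon\to0$ therefore exists, and
\begin{equation}\label{equiv}
\vev{O_1(x_1)\cdots O_n(x_n)}=\vev{O_1\red(x_1)\cdots O_n\red(x_n)}_{\rm conf}.
\end{equation}
The right side is computed with the propagators of the conformal gauge,
\begin{equation}\label{cprop}
\vev{\pa X^M(z)\,\pa X^N(0)}=-\frac{\delta^{MN}}{4\pi z^2},\qquad
\vev{b(z)c(0)}=\vev{c(z)b(0)}=-\frac1{4\pi z},
\end{equation}
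and their antiholomorphic partners. We have not assumed that the ghost loops and the $B$-$h$ loops converge separately.

At this point we can dispose of the ambiguity of \cite{AN1}. The ambiguous term in the harmonic gauge (see \cite{Mod}, or eq.~(4.6) of \cite{AN3}) has a $zz$ component proportional to
\begin{equation}\label{amb}
\pa^\sigma\big[\pa(\cb_\sigma c_z+\cb_zc_\sigma)-\pa_\sigma(\cb_zc_z)\big]=\pa^2(\cb_\gamma c^\gamma).
\end{equation}
A constant shift of $\cb_z$ preserves the solutions in (\ref{restr}) and leaves the variables (\ref{w}) unchanged. But it changes (\ref{amb}) by a multiple of $\pa^2c$. Hence (\ref{amb}) is not the $N=0$ part of an admissible operator, even after terms containing $h$ are added. The difference of two e-m tensors is admissible, so only one member of the family of \cite{AN1} qualifies. It is the one selected by (\ref{Tdef}) in \cite{Mod}.

In \cite{AN3} the ambiguity was traced to the redefinition $B_\alpha\to B_\alpha+\xi\,c^\lambda\pa_\lambda\cb_\alpha$. This substitution adds only terms of higher $N$. It changes neither (i)--(iii) nor $S_0$ and $O_0$, and so has no effect on (\ref{equiv}).

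Invariance under $s_0$ does not yet determine the anomaly. Put
\begin{equation}\label{theta}
\theta_{zz}=\pa X\cdot\pa X-2\,\pa b\,c-4\,b\,\pa c,\qquad \theta_{z\zb}=0,
\end{equation}
and define $\theta_{\zb\zb}$ analogously. By (\ref{cprop}), the two-point function of $p\,\pa b\,c+q\,b\,\pa c$ is
\begin{equation}\label{pq}
-\frac{p^2+4pq+q^2}{16\pi^2z^4},
\end{equation}
and that of $\pa X\cdot\pa X$ is $D/(8\pi^2z^4)$. The $s_0$-invariant operator $\theta_{zz}+2\mu\,\pa(bc)$ thus has the two-point function
\begin{equation}\label{mu}
\frac{D-26+36\mu-12\mu^2}{8\pi^2z^4}.
\end{equation}
This is the familiar freedom of the conformal gauge, for whose removal \cite{Mod} again appeals to a curved world sheet. We now show that the nonlinear part of (i) removes it, along with every other freedom of dimension two.

Let $\cS$ be the set of solutions of the {\em full} field equations with $h=0$ and $PC=0$. Under these two conditions the equations of $B$ and $\cb$ hold identically. Those of $X$ and $C$ become $\Box X=0$ and $P^TL^T\cb=0$. In the equation of $h$, the nonlinear part of $F$ appears only multiplied by $h$, $PC$ or their derivatives. What remains of this equation is
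\begin{equation}\label{heq}
\begin{gathered}
(L^TB)^{\ab}=\tfrac12\Theta^{\ab},\\
\Theta^{\ab}=t^{\ab}+2\big[b^{\alpha\lambda}\pa_\lambda c^\beta+b^{\beta\lambda}\pa_\lambda c^\alpha+b^{\ab}\tau-\pa_\lambda(b^{\ab}c^\lambda)\big].
\end{gathered}
\end{equation}
The bracket is the derivative of $\int b^{\mu\nu}(Q(C)h)_{\mu\nu}$ with respect to $h_{\ab}$. Inserting (\ref{cke}) gives $\Theta_{\ab}=\theta_{\ab}$.

Since $L^T$ is onto, we can find $\cb$ for any given $b^{\ab}$, and then solve (\ref{heq}) for $B$. The variables (\ref{w}) thus take arbitrary values on $\cS$. By (ii), an admissible $O$ equals $O_0$ at $h=0$ and does not depend on $B$ there. Replacing $B$ by zero turns an element of $\cS$ into a free solution of the kind in (\ref{restr}). Consequently $O=O\red$ on $\cS$.

The transformation $s$ preserves $\cS$. It maps solutions to solutions, and on $\cS$ we have $sh=0$ and
\[
s(PC)=s^2h-Q(sC)h+Q(C)\,sh=0 .
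\]
So (i) implies $sO\red=0$ on $\cS$. By (\ref{brst}), (\ref{cke}) and (\ref{heq}), $s$ acts there as
\begin{equation}\label{sred}
\begin{gathered}
s\,\pa^{n+1}X=\pa^{n+1}(c\,\pa X),\qquad s\,\pa^nc=\pa^n(c\,\pa c),\\
s\,\pa^nb=\tfrac12\pa^n\theta_{zz}=\pa^n\big(\tfrac12\pa X\cdot\pa X+c\,\pa b+2\,\pa c\,b\big),
\end{gathered}
\end{equation}
and likewise on the antiholomorphic variables. Thus $sO\red=0$ is an identity in the variables (\ref{w}), and it no longer refers to the gauge.

To solve it we assign the dimensions $\Delta=n$, $n+2$ and $n-1$ to $\pa^nX$, $\pa^nb$ and $\pa^nc$, and the same to their partners. The rules (\ref{sred}) preserve $\Delta$. Following \cite{BTV}, consider the left derivative
\[
\kappa=\frac{\pa}{\pa(\pa c)}+\frac{\pa}{\pa(\pb\tilde c)} .
\]
The Leibniz rule in (\ref{sred}) shows that the derivation $s\kappa+\kappa s$ multiplies $\pa^nX$, $\pa^nb$ and $\pa^nc$ by $n$, $n+2$ and $n-1$. It therefore equals $\Delta$. The part of $O\red$ with dimension $\Delta\neq0$ obeys
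\begin{equation}\label{exact}
O\red_\Delta=\Delta^{-1}\,s\,\kappa\,O\red_\Delta .
\end{equation}

A monomial of ghost number zero with $k$ ghosts has $k$ antighosts. Its dimension is at least $k$, and is zero only for a constant. A monomial of ghost number $-1$ with $k$ ghosts has dimension at least $k+2$, and the value 2 is reached only by $b$ and $\tilde b$. Since $\kappa O\red_\Delta$ has ghost number $-1$ and dimension $\Delta$, eq.~(\ref{exact}) gives
\begin{equation}\label{class}
O\red=a_0+a\,\theta_{zz}+\tilde a\,\theta_{\zb\zb}+(\text{terms with }\Delta\geq3)
\end{equation}
with constants $a_0$, $a$, $\tilde a$. We arrive at the following result.

\medskip\noindent
{\bf Theorem.} {\em Take any gauge (\ref{S}) obeying (\ref{det}), with any propagators (\ref{prop}). The following holds at distinct points and to all orders of perturbation theory.
\begin{itemize}
\item[(a)] The correlation functions of admissible operators are given by (\ref{equiv}), with $O\red$ of the form (\ref{class}).
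\item[(b)] Every e-m tensor satisfies, as $|x|\to\infty$,
\begin{equation}\label{main}
\vev{T_{zz}(x)\,T_{zz}(0)}=\frac{D-26}{8\pi^2z^4}+O(|x|^{-5}),
\end{equation}
and likewise for $T_{\zb\zb}$. All other pairs of components give $O(|x|^{-5})$.
\item[(c)] If $T_0$ is bilinear, then $T\red_{\ab}=\theta_{\ab}$. The error terms are then absent, and all $n$-point functions of $T$ equal those of $\theta$ in the conformal gauge. Modulo (\ref{free}), the bilinear $T_0$ which occur are exactly the operators $\theta_{\ab}+s_0Y_{\ab}$ with $Y_{\ab}$ bilinear in $\cb$ and $h$.
\end{itemize}}

Part (a) has been shown above. For (b), set the ghosts to zero in (\ref{restr}) and (\ref{class}). Condition (iii) then fixes the three constants, and $T\red_{\ab}=\theta_{\ab}+U_{\ab}$. Here $U$ has $\Delta\geq3$ and vanishes when the ghosts do. By (\ref{cprop}), the two-point function of operators of dimensions $\Delta$ and $\Delta'$ is homogeneous of degree $-\Delta-\Delta'$. So (b) follows from (\ref{mu}) at $\mu=0$.

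For (c), note that $U$ is now bilinear. Then $\kappa U_\Delta$ is linear and of ghost number $-1$, say $r\,\pa^nb+\tilde r\,\pb^n\tilde b$. By (\ref{exact}), the ghost-free part of $U_\Delta$ is a nonzero multiple of $r\,\pa^n(\pa X\cdot\pa X)+\tilde r\,\pb^n(\pb X\cdot\pb X)$. It has to vanish, so $r=\tilde r=0$ and $U=0$. Eq.~(\ref{dec}) gives the stated form of $T_0$, since a bilinear with $N=1$ and ghost number $-1$ consists of $\cb$ and $h$. Conversely, start from the tensor (\ref{Tdef}) and add $sY'$, with any $Y'$ bilinear in $\cb$ and $h$. This preserves (i)--(iii) and adds $s_0Y'$ to $T_0$. Every $Y$ is reached in this way, which completes the proof.

Applied to (\ref{Tdef}), part (c) is a direct proof of the proposition of Kraemmer and Rebhan, free of the restriction on the Feynman rules made in \cite{AN2} and valid for all $n$-point functions. Some condition like (ii) is needed to give (iii) a meaning. The exact operator $2L^TB=2s(L^T\cb)$ vanishes when only $X$ is present, yet it equals $\theta$ on $\cS$. Adding a multiple of it would change the normalization of $T$.

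At one loop the result for (\ref{Tdef}) extends to gauges with a term $\frac12\int BKB$ in the action. Here $K$ is any symmetric differential operator built locally from $\gh$. Varying the bilinear action shows that the bilinear part of (\ref{Tdef}) is
\begin{equation}
\Theta^{\ab}-2s_0\,\frac{\delta}{\delta\gh_{\ab}}\int d^2x\,\cb\,\big(Lh+\tfrac12KB\big),
\end{equation}
and there is no linear part. The only new propagator is $\vev{hh}_0$, which does not enter the identities $\vev{s_0(\phi\phi')}_0=0$. Each term of $s_0\Theta$ contains $L^TB$, whose contractions are still contact terms. The $s_0$-exact part therefore drops out as before. The correlation functions of $\Theta$ involve only $H$ and the propagator of $X$, so they do not depend on $K$ or $L$.

As an illustration we return to the harmonic and de~Donder gauges. Their linearized conditions are equivalent to $\pb h_{zz}=\pa h_{\zb\zb}=h_{z\zb}=0$. Let $\cb_1$ and $B_1$ belong to the first condition, so that $\vev{h_{zz}(z)B_1(0)}_0=1/(\pi z)$. In part (c) take
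\begin{equation}\label{Y}
Y_{zz}=\tfrac12\,(p\,\cb_1\,\pa h_{zz}+q\,\pa\cb_1\,h_{zz}).
\end{equation}
The $B$-$h$ loop is evaluated like (\ref{pq}), with the opposite statistics. It contributes $\nu=2(p^2+4pq+q^2)$ to the numerator of (\ref{main}). By the theorem, the ghost loop must contribute $-26-\nu$. The values are listed in tab.~1.

\begin{center}
\begin{tabular}{c|c|c|c|c}
$(p,q)$ & $X$ & $\cb c$ & $Bh$ & sum\\ \hline
$(0,0)$ & $D$ & $-26$ & $0$ & $D-26$\\
$(0,1)$ & $D$ & $-28$ & $2$ & $D-26$\\
$(1,2)$ & $D$ & $-52$ & $26$ & $D-26$\\
general & $D$ & $-26-\nu$ & $\nu$ & $D-26$
\end{tabular}\\[3mm]
{\small Tab.~1: Loop contributions to the numerator of (\ref{main}) for the family (\ref{Y}).}
\end{center}

The second and third rows reproduce the numbers of \cite{Mod} for the de~Donder and the harmonic gauge. The last row agrees with eqs.~(3.11)--(3.15) of \cite{AN2}, where the cancellation between the two loops was found for this particular $L$. The separate loops can be given any value by the choice of $Y$, while BRST invariance fixes their sum in every gauge (\ref{S}) obeying (\ref{det}).

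\end{document}
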